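\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage[small]{caption}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}

\allowdisplaybreaks

\begin{document}

\title{\bf The Exact Price of Envy-Freeness\\ for Divisible Chores and Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{price of envy-freeness} measures how much efficiency is lost when no agent may prefer another agent's bundle to her own. The work that introduced it in 2009 gave no finite upper bound for divisible chores with $n\geq 3$ agents. We prove that this price is exactly $n-1$, and that it becomes infinite for $n\geq 4$ if Pareto optimality is also required. The same method gives the exact price of proportionality for divisible chores and of equitability for divisible goods. For indivisible goods, where the known bounds were a factor of about three apart, we prove that the price of envy-freeness is exactly $n^2/(n+1)$ for all $n\geq 6$. It is therefore strictly lower than the price of proportionality, even though envy-freeness is the stronger notion. We also determine its dependence on the number of goods up to an additive constant, answering a question of Kurz.
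\end{abstract}

\section{Introduction}

A group that has to share out work or resources usually cares about two things. One is \emph{efficiency}: each task should go to someone who finds it easy, and each resource to someone who values it highly. The other is \emph{fairness}, which has three classical interpretations. \emph{Envy-freeness} asks that nobody would rather have someone else's share, \emph{proportionality} that each of the $n$ agents does at least as well as with a $1/n$ share of everything, and \emph{equitability} that all agents are equally well off. The two goals can conflict, and it is natural to ask how severe the conflict can be.

The \emph{price of fairness}, due to \citet{BertsimasFaTr11} and \citet{CaragiannisKaKa12}, answers this question with a single number: the worst-case factor by which the best fair allocation falls behind the best allocation. Caragiannis et al., whose work first appeared in 2009, studied all three notions for goods and for \emph{chores} (items that impose a cost), both divisible and indivisible. They assumed additive preferences, normalized so that the whole set of items has value $1$ for every agent. Most of their bounds are tight up to a constant factor, and the two exceptions both concern envy-freeness. For divisible goods, the results of Bertsimas et al.\ supply the missing bound of $O(\sqrt n)$. For divisible chores, the price was shown to be at least $(n+1)^2/(4n)$, but to our knowledge it has remained open whether it is finite for any $n\geq 3$. Neighboring models give little reason for optimism: the price is infinite if the chores are indivisible \citep{CaragiannisKaKa12}, and also if they must be divided into connected pieces \citep{HeydrichVa15}.

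A second question concerns indivisible goods. Here fair allocations need not exist, and the price is taken over the instances in which they do. The price of proportionality is $n-1+1/n$, while the price of envy-freeness was only known to lie between roughly $n/3$ and $n-1/2$. \citet{BeiLuMa21} pointed out that, since the two prices range over different sets of instances, the stronger notion might have the lower price. They did not pursue this possibility, and turned to relaxations that can always be satisfied.

In this paper we answer both questions. Our approach resembles the strategy that Bei et al.\ use for their upper bounds, most visibly for balancedness \citep[Theorem~4.1]{BeiLuMa21}: fix an optimal allocation, let each agent keep a portion of her bundle, and spend the released items on fairness. In their setting the released items only have to correct the sizes of the bundles. We show that they can be made to remove envy entirely. When the items are divisible, we release the \emph{same fraction of every item}. By normalization, all agents agree on the value of any uniform share of what is released, so these shares behave like money. When the goods are indivisible, we release goods according to utility ratios, and then divide them between two agents by a variant of the sweep in \citep[Theorem~3.3]{BeiLuMa21}.

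\subsection{Our Results}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l||c|c||c|}
\hline
\textbf{Items} & \textbf{Property} & \textbf{Known LB} & \textbf{Known UB} & \textbf{Exact price}\\ \hline\hline
Divisible chores & Envy-freeness & $\frac{(n+1)^2}{4n}$ & none & $n-1$ \ for $n\geq 3$\\ \hline
Divisible chores & Proportionality & $\frac{(n+1)^2}{4n}$ & $n$ & $\frac{(n+1)^2}{4n}$\\ \hline
Divisible goods & Equitability & $\frac{(n+1)^2}{4n}$ & $n$ & $\frac{(n+1)^2}{4n}$\\ \hline
Indivisible goods & Envy-freeness & $\frac n3+O(1)$ & $n-\frac12$ & $\frac{n^2}{n+1}$ \ for $n\geq 6$\\ \hline
\end{tabular}
\caption{The prices determined in this paper, next to the lower bounds (LB) and upper bounds (UB) of \citet{CaragiannisKaKa12}.}
\label{table:summary}
\end{table}

Table~\ref{table:summary} lists the exact prices that we obtain. Our main result is that the price of envy-freeness for divisible chores is $n-1$ for every $n\geq 3$ (Theorem~\ref{thm:chores}). Once uniform shares are viewed as money, an upper bound of $n$ takes only a few lines; the exact value needs a second, cheaper form of payment. The guarantee cannot be combined with Pareto optimality: for $n\geq 4$, the price of the two properties together is infinite (Theorem~\ref{thm:PO}). In particular, competitive equilibria do not yield any finite bound. Our method also applies to lotteries over indivisible chores with arbitrary monotone costs, where the price of ex-ante envy-freeness is exactly $n$ (Theorem~\ref{thm:lottery}). It further closes the two gaps of about a factor four in the table (Theorems~\ref{thm:prop} and~\ref{thm:eq}).

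For indivisible goods, we show that the price of envy-freeness is $\frac{n^2}{n+1}=n-1+\frac1{n+1}$ for every $n\geq 6$ (Theorems~\ref{thm:goods-lower} and~\ref{thm:goods-upper}). This is less than $n-1+\frac1n$, so the anomaly suggested by Bei et al.\ does occur. For $n\in\{3,4,5\}$ we prove only the lower bound. Lastly, if there are $m$ goods with $n\leq m\leq n^2$, the price is within an additive constant of $\frac{n\sqrt m}{2n-\sqrt m}$ (Theorem~\ref{thm:few-goods}).

\subsection{Related Work}

The closest work is that of \citet{CaragiannisKaKa12}. Besides the bounds in Table~\ref{table:summary}, they showed that for two agents the price of envy-freeness is $9/8$ for divisible chores and $3/2$ for indivisible goods. \citet{Kurz14} noted that no other exact value was known for indivisible goods. He proved that the price is $\sqrt n/2+O(1)$ when $m=n$, and asked what happens when $m=\Theta(n^\alpha)$ with $1\leq\alpha<2$.

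Later work has concentrated on relaxations such as envy-freeness up to one item (EF1). For goods, the price of EF1 is $\Theta(\sqrt n)$ in general \citep{BeiLuMa21,BarmanBhSh20} and $8/7$ for two agents \citep{BeiLuMa21,LiLiLu24}. For chores it is infinite \citep{SunChDo23}, which led \citet{LiSuXi24} to measure the loss additively.

Removing envy with actual money is well understood, and we borrow two ideas from that literature. The first is to equalize the agents' utilities in a suitable allocation by means of transfers \citep{Aziz21}. The second is to derive payments from heaviest paths in the envy graph \citep{Aragones95,HalpernSh19}. Our models contain no money, so the payments have to be carved out of the items and count toward the objective. Pieces on whose value all agents agree go back to \citet{DubinsSp61}, and have been used by \citet{BeiLiLi21} to control envy when divisible and indivisible goods are mixed. Ordering goods by utility ratios comes from the adjusted winner procedure \citep{BramsTa96}.

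\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of $n\geq 2$ agents and a set $M=\{1,\dots,m\}$ of items. A \emph{bundle} is a vector in $[0,1]^M$ if the items are divisible, and in $\{0,1\}^M$ if they are indivisible. We identify a set of items with its indicator vector and write $\one$ for the all-ones vector. An \emph{allocation} is a tuple of bundles $(X_1,\dots,X_n)$ whose sum is $\one$.\footnote{Our upper bounds for divisible items also hold for a cake with arbitrary nonatomic measures. Every bundle that we construct consists of prescribed fractions of the bundles of an optimal allocation, and such fractions can be realized for all agents' measures at once \citep{DubinsSp61}.}

If the items are chores, agent $i$ has a cost $c_i(g)\geq 0$ for each item $g$; if they are goods, she has a utility $u_i(g)\geq 0$. Except in Section~\ref{sec:lottery}, these functions extend linearly to vectors. They are normalized so that $c_i(\one)=1$ and $u_i(\one)=1$. The \emph{social cost} of an allocation is $\sum_i c_i(X_i)$, and its \emph{social welfare} is $\sum_i u_i(X_i)$. We write $\OPT$ for the minimum social cost or the maximum social welfare of the instance at hand.

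We state the properties of allocations for chores. For goods, costs are replaced by utilities and the inequalities are reversed.

\begin{definition}
An allocation is \emph{envy-free} if $c_i(X_i)\leq c_i(X_j)$ for all $i,j$, \emph{proportional} if $c_i(X_i)\leq 1/n$ for all $i$, and \emph{equitable} if $c_i(X_i)=c_j(X_j)$ for all $i,j$. It is \emph{Pareto optimal} if no allocation makes some agent better off and no agent worse off.
\end{definition}

Summing the envy-freeness inequalities over $j$ shows that envy-freeness implies proportionality.

\begin{definition}
Let $P$ be a property. In an instance with chores, the \emph{price of $P$} is the least social cost of an allocation satisfying $P$ divided by $\OPT$, where $0/0=1$. In an instance with goods, it is $\OPT$ divided by the greatest social welfare of an allocation satisfying $P$. The price of $P$ for $n$ agents is the supremum over all $n$-agent instances that admit an allocation satisfying $P$.
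\end{definition}

For divisible items, the allocation $X_i=\one/n$ satisfies all three fairness notions, so no instance is excluded.

Throughout, $(A_1,\dots,A_n)$ denotes an optimal allocation in which every item goes entirely to an agent with the lowest cost, or the highest utility, for it. We write $a_j$ for agent $j$'s cost or utility for $A_j$, so that $\OPT=\sum_j a_j$. For chores we have
\begin{equation}\label{eq:owner}
c_i(A_j)\geq a_j\qquad\text{for all } i,j\in N,
\end{equation}
and summing over $j$ gives $\OPT\leq 1$. For goods we have $u_i(A_j)\leq a_j$.

\section{Envy-Freeness for Chores}

This section contains our main result, followed by its counterpart for lotteries.

\subsection{Divisible Chores}

The following lemma describes how uniform shares serve as money. Each agent keeps a $1/Z$ fraction of her optimal bundle and is topped up from the remainder.

\begin{lemma}\label{lem:topup}
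Let $t_j\geq a_j$ for each $j\in N$, and let $Z=1+\sum_j(t_j-a_j)$. The bundles
\[
X_j=\frac{A_j+(t_j-a_j)\one}{Z}
\]
form an allocation. For chores, $c_j(X_j)=t_j/Z$ and $c_i(X_j)\geq\max\{t_j,c_i(A_j)\}/Z$ for all $i,j$. For goods, $u_j(X_j)=t_j/Z$ and $u_i(X_j)\leq t_j/Z$ for all $i,j$.
\end{lemma}

\begin{proof}
The vectors $X_j$ are nonnegative and sum to $\one$. By normalization, $Z\cdot c_i(X_j)=c_i(A_j)+t_j-a_j$. The claims for chores follow from \eqref{eq:owner} and $t_j\geq a_j$. For goods, the same identity holds with utilities, and $u_i(A_j)\leq a_j$.
\end{proof}

We call $t_j$ the \emph{level} of agent $j$. Setting every level to $\OPT$ already gives an envy-free allocation of social cost at most $n\cdot\OPT$. To reach $n-1$, we must spare at least one agent most of her payment. For this we look for a bundle that is cheap for its owner but expensive for the most burdened agent, and offer everyone a piece of that bundle as an alternative way to pay.

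\begin{theorem}\label{thm:chores}
For $n\geq 3$, the price of envy-freeness for divisible chores is $n-1$.
\end{theorem}

\begin{proof}
\emph{Lower bound}: Take two chores and $0<\epsilon<1/n$, with these cost vectors:
\begin{itemize}
\item $c_1=(\epsilon^2,1-\epsilon^2)$ and $c_2=(1,0)$.
\item $c_j=(\epsilon,1-\epsilon)$ for $j=3,\dots,n$.
\end{itemize}
Here $\OPT=\epsilon^2$. Let $(X_1,\dots,X_n)$ be an envy-free allocation. We may suppose that its social cost is at most $n\epsilon^2$, since otherwise it already exceeds the claimed bound. Every agent other than agent~1 pays at least $\epsilon$ per unit of the first chore, so together they hold at most $n\epsilon$ of it. Hence $c_1(X_1)\geq(1-n\epsilon)\epsilon^2$. For $j\geq 3$ we have $c_j\geq(1-\epsilon)c_1$ on both chores. Since agent~1 does not envy agent $j$,
\[
c_j(X_j)\geq(1-\epsilon)c_1(X_j)\geq(1-\epsilon)c_1(X_1).
\]
The social cost is thus at least $(n-1)(1-\epsilon)(1-n\epsilon)\cdot\OPT$, and we let $\epsilon\to 0$.

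\medskip
\noindent\emph{Upper bound}: Number the agents so that $a:=a_1$ is the largest of the $a_j$, and let $b=\max_{j\geq 2}a_j$. Then $b\leq a$ and $a+b\leq\OPT$. There are three cases.

\underline{Case 1}: $\OPT\geq 1/(n-1)^2$. Apply Lemma~\ref{lem:topup} with all levels equal to $\OPT$. The allocation is envy-free, and $Z=1+(n-1)\OPT\geq n/(n-1)$. Its social cost is $n\cdot\OPT/Z\leq(n-1)\OPT$.

\underline{Case 2}: $c_1(A_j)\geq a$ for all $j$. Apply Lemma~\ref{lem:topup} with $t_1=a$ and $t_j=b$ for $j\geq 2$. Agent~1 has cost $a/Z$ for her own bundle and at least $a/Z$ for every bundle. Each other agent has cost $b/Z$ for her own bundle and at least $b/Z$ for every bundle. The allocation is therefore envy-free, with social cost at most $a+(n-1)b\leq(n-1)\OPT$.

\underline{Case 3}: $\OPT<1/(n-1)^2$ and $c_1(A_k)<a$ for some $k$. Necessarily $k\neq 1$. The $n-2$ bundles other than $A_1$ and $A_k$ cost agent~1 more than $1-2a$ in total. Since $1>(n-1)^2a$ and $n\geq 3$, we have $1-2a>(n-1)(n-2)a$. One of these bundles, say $A_2$, thus satisfies $c_1(A_2)\geq(n-1)a$. Define
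\[
Q=\frac{A_2}{n-1}\qquad\text{and}\qquad L=\{i\in N\mid b+c_i(Q)<a\}.
\]
As $c_1(Q)\geq a$, we have $1\notin L$ and so $|L|\leq n-1$.

Let $A_2'=A_2-|L|\,Q$ and $A_j'=A_j$ for $j\neq 2$, and let $a_j'=c_j(A_j')$. Each $A_j'$ is $A_j$ times a number in $[0,1]$. Hence $a_j'\leq a_j$, and \eqref{eq:owner} gives $c_i(A_j')\geq a_j'$ for all $i,j$. Put
\[
Y_j=\begin{cases}
A_j'+Q+(b-a_j')\one & \text{if } j\in L;\\
A_j'+(a-a_j')\one & \text{if } j\notin L.
\end{cases}
\]
All coefficients are nonnegative, and the $Y_j$ sum to $Z\one$ for some $Z\geq 1$. The bundles $Y_j/Z$ therefore form an allocation.

For any agent $i$, we have $c_i(Y_j)\geq b+c_i(Q)$ if $j\in L$ and $c_i(Y_j)\geq a$ if $j\notin L$, with equality when $j=i$. By the definition of $L$,
\[
c_i(Y_i)=\min\{a,\;b+c_i(Q)\}\leq c_i(Y_j)\qquad\text{for all } j,
\]
so the allocation is envy-free. Moreover, $c_i(Y_i)\leq a$ for all $i$, and $c_2(Y_2)\leq b+a_2/(n-1)\leq 2b$. The social cost is at most $(n-1)a+2b\leq(n-1)\OPT$.
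\end{proof}

The allocation in this proof can be computed with $O(nm)$ arithmetic operations, but it need not be Pareto optimal. Envy-free and Pareto optimal allocations of divisible chores do exist, for example through competitive equilibrium \citep{BogomolnaiaMoSa17}. Our next result shows that all of them can be arbitrarily costly.

\begin{theorem}\label{thm:PO}
For $n\geq 4$, the price of envy-freeness together with Pareto optimality for divisible chores is infinite.
\end{theorem}

\begin{proof}
Take two chores and $0<\epsilon<1/2$, with these cost vectors:
\begin{itemize}
\item $c_1=(\epsilon^2,1-\epsilon^2)$ and $c_2=(1-\epsilon^2,\epsilon^2)$.
\item $c_3=(\epsilon,1-\epsilon)$, and $c_j=(1-\epsilon,\epsilon)$ for $j=4,\dots,n$.
\end{itemize}
Then $\OPT=2\epsilon^2$. Suppose that an envy-free allocation has social cost less than $\epsilon/2$. Agent~1 must hold more than half of the first chore, and agent~2 more than half of the second. Since agent~1 does not envy agent~3, agent~3 holds some of the second chore. Since agent~2 does not envy agent~4, agent~4 holds some of the first chore. Agents~3 and~4 both gain by exchanging equal amounts of these chores, so the allocation is not Pareto optimal. The price is hence at least $1/(4\epsilon)$.
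\end{proof}

\subsection{Lotteries over Indivisible Chores}\label{sec:lottery}

A lottery over allocations of indivisible chores is \emph{ex-ante envy-free} if $\mathbb{E}[c_i(X_i)]\leq\mathbb{E}[c_i(X_j)]$ for all $i,j$. Its price is defined using the expected social cost. With additive costs, lotteries are equivalent to allocations of divisible chores, so Theorem~\ref{thm:chores} applies. We now let each $c_i$ be any monotone set function with $c_i(\emptyset)=0$ and $c_i(M)=1$. The role of money is then played by the probability of having to do all the chores.

\begin{theorem}\label{thm:lottery}
For indivisible chores with monotone costs, the price of ex-ante envy-freeness is $n$.
\end{theorem}

\begin{proof}
\emph{Lower bound}: Take two chores and $0<\epsilon<1/n$. Let $c_i(\{2\})=0$ for all $i$, let $c_1(\{1\})=\epsilon^2$, and let $c_j(\{1\})=\epsilon$ for $j\geq 2$. Then $\OPT=\epsilon^2$, and every allocation with $X_1\neq\{1\}$ has social cost at least $\epsilon$. In an ex-ante envy-free lottery with expected social cost at most $n\epsilon^2$, we thus have $\mathbb{E}[c_1(X_1)]\geq(1-n\epsilon)\epsilon^2$. As $c_j\geq c_1$ on all sets, $\mathbb{E}[c_j(X_j)]\geq\mathbb{E}[c_1(X_j)]\geq\mathbb{E}[c_1(X_1)]$ for every $j$. The price is at least $n(1-n\epsilon)$, and we let $\epsilon\to 0$.

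\medskip
\noindent\emph{Upper bound}: Let $(A_1,\dots,A_n)$ be any allocation of minimum social cost, and let $a_j=c_j(A_j)$. In the complete directed graph on $N$, give the edge $i\to j$ the weight $a_i-c_i(A_j)$. No cycle has positive weight, since passing the bundles around it would lower the social cost. Let $p_j\geq 0$ be the largest weight of a path ending at $j$, where the path may have no edges. The absence of positive cycles gives $p_j\geq p_i+a_i-c_i(A_j)$. Since a path leaves each vertex at most once, we also have $a_j+p_j\leq\OPT$.

Let $Z=1+\sum_j p_j$. Choose $(A_1,\dots,A_n)$ with probability $1/Z$, and for each $j$, give all chores to agent $j$ with probability $p_j/Z$. Then
\[
\mathbb{E}[c_i(X_i)]=\frac{a_i+p_i}{Z}\leq\frac{c_i(A_j)+p_j}{Z}=\mathbb{E}[c_i(X_j)].
\]
The lottery is ex-ante envy-free, and each agent has expected cost at most $\OPT$.
\end{proof}

\section{Proportionality and Equitability}

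Other choices of levels in Lemma~\ref{lem:topup} show that two lower bounds of \citet{CaragiannisKaKa12} are exact. Only the upper bounds are new; we include matching instances for completeness.

\begin{theorem}\label{thm:prop}
The price of proportionality for divisible chores is $(n+1)^2/(4n)$.
\end{theorem}

\begin{proof}
\emph{Lower bound}: Let $x=2/(n+1)$, $c_1=(x,1-x)$, and $c_j=(1,0)$ for $j\geq 2$, so that $\OPT=x$. In a proportional allocation, agent~1 holds at most $1/(nx)$ of the first chore. The social cost is then at least $1-\frac{1-x}{nx}=\frac{n+1}{2n}=\frac{(n+1)^2}{4n}\cdot\OPT$.

\medskip
\noindent\emph{Upper bound}: Write $S=\OPT$. If $S\leq 1/n$, the optimal allocation is proportional, so let $1/n<S\leq 1$. As the levels $t_j$ range over $[a_j,S]$, the quantity $Z$ in Lemma~\ref{lem:topup} takes every value from $1$ to $1+(n-1)S$. We can therefore choose them so that $Z=nS$. Each agent then has cost at most $S/Z=1/n$. The social cost is $(Z-1+S)/Z$, and its ratio to $S$ is
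\[
\frac{(n+1)S-1}{nS^2}\leq\frac{(n+1)^2}{4n},
\]
because $((n+1)S-2)^2\geq 0$.
\end{proof}

\begin{theorem}\label{thm:eq}
The price of equitability for divisible goods is $(n+1)^2/(4n)$. This remains true if envy-freeness is required as well.
\end{theorem}

\begin{proof}
\emph{Lower bound}: Let $k=\lfloor(n+1)/2\rfloor$ and $z=(n+1)/2-k$, and take $k+1$ goods.
\begin{itemize}
\item Each agent $i\leq k$ has utility $1$ for good $i$.
\item Each agent $i>k$ has utility $z$ for good $k+1$ and $(1-z)/k$ for every other good.
\end{itemize}
Then $\OPT=k+z=(n+1)/2$. If every agent has utility $t$, each agent $i\leq k$ holds a fraction $t$ of good $i$. What is left for the others gives $(n-k)t\leq 1-(1-z)t$, that is, $t\leq 2/(n+1)$. The welfare is at most $2n/(n+1)$, which yields the bound.

\medskip
\noindent\emph{Upper bound}: Apply Lemma~\ref{lem:topup} with all levels equal to $1$, so that $Z=n+1-\OPT$. The allocation is equitable and envy-free, and has welfare $n/Z$. The price is at most $\OPT\cdot(n+1-\OPT)/n\leq(n+1)^2/(4n)$.
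\end{proof}

\section{Envy-Freeness for Indivisible Goods}

From here on the items are indivisible goods. We first place no restriction on their number, and then examine how the price depends on it.

\subsection{Any Number of Goods}

Our lower bounds rest on the observation that two agents can constrain an entire allocation. If they rank all bundles alike, envy-freeness forces their own bundles to be tied, and a generic perturbation leaves only one possible tie.

\begin{lemma}\label{lem:rigid}
Let $(P_1,\dots,P_n)$ be an allocation. Let $v_1,v_2$ be normalized utility functions that induce the same weak order on the subsets of $M$ and satisfy $v_i(P_j)=1/n$ for all $i\in\{1,2\}$ and $j\in N$. Then there are normalized $u_1,u_2$, arbitrarily close to $v_1,v_2$, such that:
\begin{itemize}
\item[(i)] agents $1$ and $2$ envy nobody in $(P_1,\dots,P_n)$;
\item[(ii)] if agents $1$ and $2$ envy nobody in an allocation $(X_1,\dots,X_n)$, then $v_1(X_j)=v_2(X_j)=1/n$ for all $j$.
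\end{itemize}
\end{lemma}

\begin{proof}
The positive additive functions $\psi$ with $\psi(P_1)=\psi(P_2)>\psi(P_j)$ for all $j\geq 3$ form a nonempty, relatively open subset of a hyperplane. If $X,Y$ are disjoint sets, not both empty, with $\{X,Y\}\neq\{P_1,P_2\}$, then the equation $\psi(X)=\psi(Y)$ defines a different hyperplane. Choose $\psi$ outside these finitely many other hyperplanes. Let $u_i$ be the normalization of $v_i+\eta\psi$. For all small enough $\eta>0$, both agents rank sets by $v_1$ and break ties by $\psi$. This gives (i).

In the situation of (ii), the sets $X_1$ and $X_2$ are tied in this common ranking. They are nonempty, since an agent with an empty bundle would be envious. Hence $\{X_1,X_2\}=\{P_1,P_2\}$. No bundle is ranked above $X_1$, so $v_i(X_j)\leq 1/n$ for all $j$ and $i\in\{1,2\}$. These $n$ values sum to $1$, so each equals $1/n$.
\end{proof}

\begin{theorem}\label{thm:goods-lower}
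For $n\geq 3$, the price of envy-freeness for indivisible goods is at least $n^2/(n+1)$.
\end{theorem}

\begin{proof}
Arrange $n^2$ goods in a square array with columns $P_1,\dots,P_n$, and let $0<\delta<1/(2n)$.
\begin{itemize}
\item Before normalization, $v_1$ gives each good in rows $1,2,3,\dots,n$ the weight $1,\delta,\delta^2,\dots,\delta^{n-1}$, respectively.
\item Before normalization, $v_2$ gives each good in these rows the weight $1,\frac1n-\delta,\delta^2,\dots,\delta^{n-1}$, respectively.
\item Each agent $i\geq 3$ has utility $1/n$ for every good in row $i$.
\end{itemize}
In both lists, every weight exceeds $n$ times the sum of the later weights. Hence $v_1$ and $v_2$ both rank sets lexicographically by their numbers of goods in rows $1,2,\dots,n$. In particular, the sets of value $1/n$ are those with exactly one good from each row. Let agents~1 and~2 have the utilities given by Lemma~\ref{lem:rigid}.

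The columns form an envy-free allocation. In any envy-free allocation, every bundle has one good from each row, so the welfare can be made arbitrarily close to $1$. Now give row $i$ to agent $i$ for every $i$. As $\delta$ and the perturbation tend to $0$, agent~2's utility tends to $\frac{1/n}{1+1/n}=\frac1{n+1}$, and that of every other agent to $1$. The price is therefore at least $n-1+\frac{1}{n+1}=\frac{n^2}{n+1}$.
\end{proof}

In this construction, agents~1 and~2 can jointly obtain utility just below $1+\frac1{n+1}$. The next lemma, with $\mu=1/n$, explains why the construction cannot be pushed further: from that point on, the two agents can share all but one of the goods without envy.

\begin{lemma}\label{lem:sweep}
Let $\mu>0$, and let $G\subseteq M$ be a set of goods, each worth at most $\mu$ to agents $1$ and $2$. Suppose that $G$ has disjoint subsets $B_1,B_2$ with
\[
u_1(B_1)+u_2(B_2)\geq 1+\frac{\mu}{1+\mu}.
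\]
Then $G$ has disjoint subsets $X_1,X_2$, together containing all but at most one good of $G$, such that $u_1(X_1)\geq u_1(X_2)$ and $u_2(X_2)\geq u_2(X_1)$.
\end{lemma}

\begin{proof}
We first reduce to the case $u_1(G)=u_2(G)=1$ and $\mu\leq 1$. Let $\gamma=\mu/(1+\mu)$, and suppose by symmetry that $\lambda:=u_1(G)\leq u_2(G)$. Since $u_2(B_2)\leq 1$, we have $1\geq\lambda\geq u_1(B_1)\geq\gamma$. Rescale both functions so that $G$ has value $1$. The sum $u_1(B_1)+u_2(B_2)$ becomes at least $1+\gamma+\gamma(1/\lambda-1)=1+\gamma/\lambda$. Each good is now worth at most $\mu'=\min\{1,\mu/\lambda\}$, and $\mu'/(1+\mu')\leq\mu/(\lambda+\mu)\leq\gamma/\lambda$. The hypothesis thus holds with $\mu'$ in place of $\mu$.

After this reduction, the hypothesis implies that
\begin{equation}\label{eq:overlap}
\omega:=\sum_{g\in G}\min\{u_1(g),u_2(g)\}=2-\sum_{g\in G}\max\{u_1(g),u_2(g)\}\leq\frac1{1+\mu}.
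\end{equation}

Goods worthless to both agents can be assigned arbitrarily, so we disregard them. Order the rest by nonincreasing $u_1(g)/u_2(g)$, where division by zero gives $\infty$. Begin with $X_1=\emptyset$ and $X_2=G$. Process the goods in order, spending two steps on each: first remove it from $X_2$, then add it to $X_1$. Stop as soon as $u_1(X_1)\geq u_1(X_2)$, which happens at the last step at the latest. Suppose for contradiction that $u_2(X_1)>u_2(X_2)$ at this moment.

Let $g$ be the current good, and let $L$ and $R$ be the sets of goods before and after it. If the last step added $g$, then
\begin{equation}\label{eq:stuck}
u_1(R)>u_1(L)\qquad\text{and}\qquad u_2(L\cup\{g\})>u_2(R).
\end{equation}
If it removed $g$, then $u_2(L)>u_2(R)$ and $u_1(R\cup\{g\})>u_1(L)$. This is \eqref{eq:stuck} with the agents exchanged and the order reversed, so it suffices to refute \eqref{eq:stuck}. With $K=L\cup\{g\}$, it states that $u_1(R)>(1-u_1(g))/2$ and $u_2(K)>1/2$.

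\underline{Case 1}: $u_1(g)\leq u_2(g)$. Let $r=u_1(g)/u_2(g)\leq 1$, so that $u_1(g)\leq r\mu$. We have $u_1\geq ru_2$ on $K$ and $u_1\leq ru_2$ on $R$. Therefore
\[
\frac{1-r\mu}{2}<u_1(R)\leq ru_2(R)\leq\frac r2
\qquad\text{and}\qquad
\omega\geq ru_2(K)+u_1(R)>\frac r2+\frac{1-r\mu}{2}.
\]

\underline{Case 2}: $u_1(g)>u_2(g)$. Let $r=u_2(g)/u_1(g)<1$. We have $u_2\leq ru_1$ on $K$ and $u_2\geq ru_1$ on $R$. As $u_1(R)>(1-\mu)/2$,
\[
\frac12<u_2(K)\leq ru_1(K)\leq\frac{r(1+\mu)}{2}
\qquad\text{and}\qquad
\omega\geq u_2(K)+ru_1(R)>\frac12+\frac{r(1-\mu)}{2}.
\]

In both cases $r>1/(1+\mu)$, and so $\omega>\frac{1+r(1-\mu)}{2}\geq\frac1{1+\mu}$. This contradicts \eqref{eq:overlap}.
\end{proof}

We can now prove the matching upper bound. If the price exceeded $n^2/(n+1)$, all goods would be small and only one agent could be envious in the optimal allocation. We let every other agent keep just enough to have utility $1/2$, which rules out envy on her part, and hand the released goods to the envious agent. If she still envies someone, we apply Lemma~\ref{lem:sweep} to this pair and give the leftover good to a third agent.

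\begin{theorem}\label{thm:goods-upper}
For $n\geq 6$, the price of envy-freeness for indivisible goods is at most $n^2/(n+1)$.
\end{theorem}

\begin{proof}
Let $(P_1,\dots,P_n)$ be an envy-free allocation of maximum welfare $W$, and suppose for contradiction that $\OPT>\frac{n^2}{n+1}W$. Since $\OPT\leq n$, we have $W<2$. It therefore suffices to find an envy-free allocation in which at least four agents have utility at least $1/2$.

\paragraph{The goods are small.}
Let $\mu=W-1+1/n$ and $\gamma=\OPT-(n-1)$. By proportionality, $1/n\leq u_i(P_i)\leq\mu$ for all $i$. By envy-freeness, every good is worth at most $\mu$ to every agent. Our supposition can be rewritten as
\begin{equation}\label{eq:gamma}
\gamma>\frac{n^2\mu-n+1}{n+1}\geq\frac{\mu}{1+\mu}.
\end{equation}
The second inequality is an equality at $\mu=1/n$, and its left side grows faster than its right side. Since $n\geq 6$, the first inequality also gives
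\begin{equation}\label{eq:mu}
\mu<\frac{n-1}{n^2}+\frac{n+1}{n^2}\,\gamma\leq\frac{5+7\gamma}{36}.
\end{equation}

Let $d_i=1-a_i$, so that $\gamma+\sum_i d_i=1$. An agent with utility at least $1/2$ envies nobody, so we are done if $d_i\leq 1/2$ for all $i$. Assume then that $d_1>1/2$. It follows that $\gamma<1/2$, and by \eqref{eq:mu} that $\mu<1/4$. For $j\geq 2$, we have
\begin{equation}\label{eq:aj}
a_j=\gamma+\sum_{i\neq j}d_i>\frac12.
\end{equation}

\paragraph{Trimming the optimal bundles.}
For $j\geq 2$ and $i\neq j$, list the goods of $A_j$ that agent $j$ values positively by nondecreasing $u_i(g)/u_j(g)$. Let $T_j^i$ be the shortest prefix worth at least $1/2$ to agent $j$. This prefix is worth at most $1/2+\mu$ to her, and the choice of order gives
\begin{equation}\label{eq:trim}
u_i(T_j^i)\leq\left(\frac12+\mu\right)\frac{u_i(A_j)}{a_j}.
\end{equation}

Give $T_j^1$ to each agent $j\geq 2$ and all other goods to agent~1. If agent~1 envies nobody, we are done. Otherwise we may assume that she envies agent~2. By \eqref{eq:aj} and \eqref{eq:trim},
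\[
1<u_1(T_2^1)+\sum_{j\geq 2}u_1(T_j^1)\leq\frac{1/2+\mu}{\gamma+d_1}\,\bigl(u_1(A_2)+d_1\bigr).
\]
We now start over with the sets $T_j^2$ for $j\geq 3$, whose union we denote by $T$. Since $T$ is disjoint from $A_1\cup A_2$ and $\gamma+d_1\leq 1$, the last inequality yields
\begin{equation}\label{eq:T1}
u_1(T)\leq d_1-u_1(A_2)<2d_1-\frac{2(\gamma+d_1)}{1+2\mu}=\frac{4\mu(\gamma+d_1)}{1+2\mu}-2\gamma\leq\frac{4\mu}{1+2\mu}-2\gamma.
\end{equation}
From \eqref{eq:aj}, \eqref{eq:trim} and $\gamma+d_1+d_2\leq 1$, we obtain
\begin{equation}\label{eq:T2}
u_2(T)\leq\frac{(1/2+\mu)\,d_2}{\gamma+d_1+d_2}\leq\left(\frac12+\mu\right)(1-\gamma-d_1)<\left(\frac12+\mu\right)\left(\frac12-\gamma\right).
\end{equation}

\paragraph{Agents 1 and 2 have low utility for $T$.}
We claim that
\begin{equation}\label{eq:T}
u_i(T)\leq\min\left\{\frac14,\;\frac{1-3\mu}{2}\right\}\qquad\text{for } i=1,2.
\end{equation}
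If $\mu\leq 1/6$, the minimum is $1/4$. Substituting $\gamma\geq\mu/(1+\mu)$ into \eqref{eq:T1} and \eqref{eq:T2} gives
\[
u_1(T)\leq\frac{2\mu}{(1+\mu)(1+2\mu)}\leq\frac{2\mu}{1+3\mu}\leq\frac29
\qquad\text{and}\qquad
u_2(T)\leq\frac{(1+2\mu)(1-\mu)}{4(1+\mu)}\leq\frac14.
\]
If $\mu=1/6+x$ with $x>0$, the minimum is $1/4-3x/2$, and \eqref{eq:mu} shows that $\gamma>1/7+5x$. In this case
\[
u_1(T)\leq 3\mu-2\gamma\leq\frac3{14}-7x
\qquad\text{and}\qquad
u_2(T)\leq\left(\frac23+x\right)\left(\frac5{14}-5x\right)\leq\frac5{21}-2x.
\]
This proves \eqref{eq:T}.

\paragraph{An envy-free allocation.}
The set $G=M\setminus T$ contains $A_1$ and $A_2$, and $a_1+a_2=2-d_1-d_2\geq 1+\gamma$. By \eqref{eq:gamma}, Lemma~\ref{lem:sweep} applies to $G$; give the resulting sets $X_1$ and $X_2$ to agents~1 and~2. Give $T_j^2$ to each agent $j\geq 3$. For each $i\in\{1,2\}$, at most one index $j\geq 3$ has $u_i(T_j^2)>u_i(T)/2$. Choose an agent $k\geq 3$ who is neither of these exceptions, and give her the leftover good of $G$, if there is one.

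Agents $3,\dots,n$ have utility at least $1/2$, and agents~1 and~2 do not envy each other. For $i\in\{1,2\}$, the bound \eqref{eq:T} and $\mu<1/4$ imply that
\[
u_i(X_i)\geq\frac{1-u_i(T)-\mu}{2}\geq\max\left\{u_i(T),\;\frac{u_i(T)}{2}+\mu\right\}.
\]
The second term in the maximum bounds agent $i$'s utility for the bundle of agent $k$, and the first bounds her utility for the bundle of any other agent $j\geq 3$. The allocation is thus envy-free with welfare at least $(n-2)/2\geq 2>W$, a contradiction.
\end{proof}

\subsection{A Limited Number of Goods}

Theorem~\ref{thm:goods-lower} uses $n^2$ goods. We finish by determining how the price decreases when fewer are available, as asked by \citet{Kurz14}. The lower bound adds the two agents of Lemma~\ref{lem:rigid} to the type of instance used in \citep{Kurz14} and \citep[Theorem~3.1]{BeiLuMa21}, in which a few agents have disjoint interests and the rest are indifferent.

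\begin{theorem}\label{thm:few-goods}
Let $n\leq m\leq n^2$. Over instances with $n$ agents and $m$ indivisible goods, the price of envy-freeness is at least $\frac{n\sqrt m}{2n-\sqrt m}-4$ and at most $\frac{n\sqrt m}{2n-\sqrt m}$. In particular, it is $\Theta(\sqrt m)$.
\end{theorem}

\begin{proof}
Let $f(x)=nx/(2n-x)$. On $[0,n]$ we have $x/2\leq f(x)\leq x$ and $f'(x)\leq 2$.

\medskip
\noindent\emph{Lower bound}: Let $r=\lfloor\sqrt m\rfloor\leq n$. The bound is trivial if $r\leq 2$, so let $r\geq 3$. Split the goods $1,\dots,m$ into their $n$ residue classes modulo $n$.
\begin{itemize}
\item Agents $3,\dots,r$ are associated with disjoint blocks of $r$ consecutive goods, and each has utility $1/r$ for every good in her block.
\item Agents $r+1,\dots,n$ have utility $1/n$ for each of the goods $1,\dots,n$.
\end{itemize}
Each block meets $r$ different classes. We can therefore greedily label the classes $P_1,\dots,P_n$ so that $P_i$ meets the block of agent $i$ for $i=3,\dots,r$.

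Choose a utility function $v$ for which the sets of value $1/n$ are exactly the classes. A generic function with $v(P_j)=1/n$ for all $j$ has this property, because the value of a set that is not a union of classes is a nonconstant affine function of such $v$. Obtain the utilities of agents~1 and~2 from Lemma~\ref{lem:rigid} with $v_1=v_2=v$.

The allocation $(P_1,\dots,P_n)$ is envy-free, and every envy-free allocation gives each agent a class. Up to an arbitrarily small error, its welfare is then at most $\frac{r-2}{r}+\frac{n-r+2}{n}\leq 2-\frac rn$. Since $\OPT\geq r-2$, the price is at least
\[
\frac{r-2}{2-r/n}\geq f(r)-2\geq f(\sqrt m)-4.
\]

\noindent\emph{Upper bound}: Let $w_i\geq 1/n$ be agent $i$'s utility in an envy-free allocation. She values each good at most $w_i$, so $|A_i|\geq a_i/w_i$. Using $a_i\leq 1$ and the AM--GM inequality,
\[
w_i-\frac1n+\frac{|A_i|}{m}\geq a_i\left(w_i-\frac1n+\frac1{mw_i}\right)\geq a_i\left(\frac2{\sqrt m}-\frac1n\right)=\frac{a_i}{f(\sqrt m)}.
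\]
Summing over $i$ gives $\sum_i w_i\geq\OPT/f(\sqrt m)$.
\end{proof}

\section{Conclusion and Future Work}

We have shown that envy can be eliminated from a division of divisible chores among $n\geq 3$ agents at the cost of a factor $n-1$, and that no smaller factor suffices. We have also found the exact values of three other prices of fairness left undetermined by \citet{CaragiannisKaKa12}. In each case the upper bound comes from keeping part of an optimal allocation and using the remainder to restore fairness.

Some small cases are unresolved. For indivisible goods and $n\in\{3,4,5\}$, the price of envy-freeness lies between $n^2/(n+1)$ and $n-1/2$. Our upper bound argument does not cover these cases, because the leftover good may be too valuable to hand to a third agent. We also do not know whether Theorem~\ref{thm:PO} extends to three agents. More broadly, our allocations of chores may split every chore among many agents, whereas the price is infinite if no chore may be split. It would be interesting to find out how little splitting is enough to keep the price finite, or linear in $n$.

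\end{document}
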